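\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\close}[1]{\overline{#1}}
\newcommand{\Tlog}[1]{\Theta(-\log #1)}

\newcommand{\vertex}[2]{%
  \put(#1,18){\circle*{4}}%
  \put(#1,18){\vector(-1,2){13}}%
  \put(#1,18){\vector(1,2){13}}%
  \put(#1,41){\makebox(0,0){$\cdots$}}%
  \put(#1,54){\makebox(0,0){$a_{#2}-k_{#2}$}}%
  \put(#1,6){\makebox(0,0){$k_{#2}$}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Smoothings of CQS and ruled surfaces]{Smoothings of cyclic
  quotient singularities by way of ruled surfaces}
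\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32S30 32S55 14J26}

\begin{abstract}
We give a short proof of Balke's theorem that a smoothing of a
$2$--dimensional cyclic quotient singularity has a handle decomposition
governed by a chain representing zero. The chain is read off from the
degenerate fibre of a ruled surface. The proof uses no equations for
the deformations and no classification of smoothings or of fillings.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<q<n$ be coprime, and let $X_0=\bbC^2/\Gamma(n,q)$ be the
quotient by $(x,y)\mapsto(\zeta x,\zeta^qy)$, $\zeta=\exp(2\pi i/n)$.
Koll\'ar and Shepherd-Barron \cite{KSB} matched the components of the
deformation space of $X_0$ with certain partial resolutions, and
Christophersen \cite{Christophersen} and Stevens \cite{Stevens} listed
the components in terms of the expansion
\[ \frac{n}{n-q}=[a_1,\ldots,a_\ell]
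   =a_1-\cfrac{1}{a_2-\cfrac{1}{\dotsb-\cfrac{1}{a_\ell}}},
   \qquad a_i\geq 2. \]
Positive integers $k_1,\ldots,k_\ell$ form a {\em chain representing
zero} if $[k_1,\ldots,k_\ell]=0$ and all denominators met in evaluating
this fraction are positive. For $\ell=1$ one admits the chain $(0)$.
The components correspond to the chains with $k_i\leq a_i$ for all $i$.

Balke \cite{Balke} found such chains in the topology of the Milnor
fibre. Our purpose is to give a simpler proof of his result, which
reads as follows.

\begin{theorem*}
Every $1$--parameter smoothing of the singularity $X_0$ has a
representative $X\to S$ over a disk, with projective compactifications
$\close{X_s}$ of its fibres, such that the following holds for all
$s\neq0$.

Suitable extensions to $X$ of the coordinates $z_1=x^n$, $z_2=x^{n-q}y$
define a birational morphism $\psi_s:\close{X_s}\to\bbP^2$. Let
$C_s\subset X_s$ be the curve which it contracts. For a suitable
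regular neighbourhood $N$ of $\close{X_s}\setminus X_s$, put
$V=\close{X_s\setminus N}$, let $B$ be a regular neighbourhood of
$C_s\cap V$ in $V$, and put $A=\close{V\setminus B}$. Then:
\begin{enumerate}
\item $V$ is diffeomorphic to the Milnor fibre, $A$ is diffeomorphic to
$R\times D^2$ with $R$ an annulus, and $B$ consists of $r$ disjoint
$2$--handles attached to $A$.
\item $M=A\cap\partial V$ is an oriented Waldhausen manifold with $r$
framed boundary tori and with plumbing graph
\begin{center}
\begin{picture}(220,64)
\put(20,18){\line(1,0){95}}
\put(165,18){\line(1,0){35}}
\put(140,18){\makebox(0,0){$\cdots$}}
\vertex{20}{1}\vertex{80}{2}\vertex{200}{\ell}
\end{picture}
\end{center}
Here $k_1,\ldots,k_\ell$ is a chain representing zero, the $i$-th
vertex carries $a_i-k_i$ arrows, and $r=\sum_i(a_i-k_i)$.
\end{enumerate}
\end{theorem*}

We have made the choice of a representative explicit. A smoothing is a
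germ and does not determine the affine surfaces $X_s$; the proof in
\cite{Balke} also starts by choosing a representative. The remarks at
the end of the paper show that a choice is necessary, and that it needs
more care than it receives there. The Milnor fibre does not depend on
it.

The earlier routes to this description all start from detailed
knowledge about cyclic quotients. Balke uses Arndt's equations of the
versal deformation, resolves the indeterminacies of $\psi_s^{-1}$, and
identifies the graph through Neumann's normal forms \cite{Neumann}.
Lisca \cite{Lisca} classifies all symplectic fillings of the link.
N\'emethi and Popescu-Pampu \cite{NPP} identify the Milnor fibres with
Lisca's manifolds, once from the equations of Christophersen and
Stevens and once from the picture deformations of \cite{dJvS}. Park,
Park, Shin and Urz\'ua \cite{PPSU} do so from the partial resolutions,
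by the minimal model program for threefolds. The last two papers also
determine which chain belongs to which component. This is not part of
the theorem above, and we do not treat it.

The only thing we need to know about $X_0$ is that it can be completed
by a chain of rational curves with self-intersections
$0,-1,-a_1,\ldots,-a_\ell$. The $0$--curve defines a ruling, and the
ruling forces an obstruction group to vanish (Lemma~\ref{vanishing}).
We use this vanishing twice. On the singular surface it shows that
every smoothing extends to the completion. On a general smooth surface
of the family it shows that the degenerate fibre of the ruling consists
of the curves of self-intersection $-a_i$ and of disjoint
$(-1)$--curves. These $(-1)$--curves give the handles, and contracting
them leaves the chain representing zero.

Several ingredients are borrowed. The map $\psi_s$ and the description
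of $A$ by a rug function are Balke's. The chain at infinity is, up to
one blow-up, the one used in \cite{Lisca,PPSU}, and Milnor fibres are
described by blow-ups of the plane in \cite{NPP}. Lemma~\ref{global} is
the usual local-to-global argument (cf.~\cite{Wahl}). Lemma~\ref{fibre}
is known in the theory of Gizatullin surfaces \cite[\S1.2]{FKZ1}, where
the extra components of the fibre are called feathers; their behaviour
under deformation, which underlies Lemma~\ref{generic}, is studied in
\cite{FKZ1,FKZ2}. Lemma~\ref{arc} uses the vector field method familiar
from finite determinacy. We prove all these lemmas; our contribution is
to combine them into a proof of the theorem.

Section~\ref{sec_handles} constructs $\psi_s$ and proves (1).
Section~\ref{sec_graph} proves (2) and derives the homotopy type of
$V$.

\section{Construction of the Handles}
\label{sec_handles}

Besides basic facts on toric surfaces and Hilbert schemes, we use the
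following general results. A deformation of a pair $(Y,\Delta)$ is a
deformation of the surface $Y$ together with each component of the
curve $\Delta$, and $\Tlog{\Delta}$ is the sheaf of vector fields on
$Y$ tangent to these components.

\begin{itemize}
\item[(a)] If $Y$ is smooth and projective and $\Delta$ has simple
normal crossings, the first order deformations of $(Y,\Delta)$ are
classified by $H^1(\Tlog{\Delta})$, and the obstructions lie in
$H^2(\Tlog{\Delta})$ \cite{Kawamata}.
\item[(b)] If a deformation of an isolated singularity is formally
versal, i.e.\ has the lifting property over Artin rings, then every
deformation of the singularity is induced from it by a holomorphic map
\cite[\S II.1.3]{GLS}.
\item[(c)] A smooth projective surface fibred over $\bbP^1$ with
general fibre $\bbP^1$ arises from a $\bbP^1$--bundle by blow-ups
\cite[\S V.4]{BHPV}. So each fibre is a tree of smooth rational curves
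with normal crossings, and the components of a reducible fibre have
negative self-intersection.
\item[(d)] Regular neighbourhoods of a compact curve in a smooth
algebraic surface are unique up to isotopy. They can be obtained by
plumbing, if the curve has normal crossings, or as small sublevel sets
of a rug function, i.e.\ a proper continuous semialgebraic function
$\geq0$ vanishing exactly on the curve \cite{Durfee}. Corners are
always understood to be rounded.
\end{itemize}

We first complete $X_0$. Put $v_0=(0,-1)$, $v_1=(1,0)$ and
$v_{i+1}=a_iv_i-v_{i-1}$, so that $v_{\ell+1}=(n,n-q)$. Let $Y_0$ be
the projective toric surface whose fan has the rays
\[ (-1,-1),\ v_0,\ v_1,\ \ldots,\ v_\ell,\ v_{\ell+1},\ (0,1). \]
The cone spanned by the last two rays gives the chart $X_0$, and the
two coordinate characters are $z_1,z_2$. All other cones are regular,
so $Y_0$ has a single singular point $o$. The first $\ell+2$ rays give
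a chain of smooth rational curves
\[ D=Y_0\setminus X_0=F\cup H\cup D_1\cup\dots\cup D_\ell,
   \qquad F^2=0,\quad H^2=-1,\quad D_i^2=-a_i. \]
An invariant Cartier divisor is principal on the chart $X_0$. Hence
there is a very ample divisor $L$ supported on $D$ with
$H^1(\calO(L))=0$. We use it to embed $Y_0$ in a projective space.

Consider the Hilbert scheme which parametrizes a surface in this space
together with $\ell+2$ curves on it. Let $T$ be an affine neighbourhood
of the point $0$ given by $(Y_0,D)$, and let $\calY\to T$ be the
universal surface. We keep the names $D,F,H,D_i,L$ on every fibre
$Y_t$. After shrinking $T$, the following open conditions hold for all
$t$: the surface $Y_t$ is normal and is smooth along $D$; the curve $D$
is a chain as above; $L$ is ample; and
\[ H^1(\calO_{Y_t})=H^2(\calO_{Y_t})=H^1(\calO_{Y_t}(1))=0. \]
The last two vanishings say that $\calO(1)$ and its sections extend
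over any infinitesimal deformation. So {\em the family is a formally
versal deformation of $(Y_t,D)$ at every point $t\in T$}.

\begin{lemma}\label{vanishing}
For every $t$, the curve $F$ is a fibre of a morphism $Y_t\to\bbP^1$
which has $H$ as a section. If $\Delta$ is a normal crossing curve in
the smooth part of $Y_t$ consisting of $H$ and of components of fibres,
for instance $\Delta=D$, then $H^2(\Tlog{\Delta})=0$.
\end{lemma}

\begin{proof}
The sequence $0\to\calO\to\calO(F)\to\calO_F\to0$ and $H^1(\calO)=0$
show that $|F|$ is a pencil without base points. We have $H\cdot F=1$
and $D_i\cdot F=0$.

By Serre duality, $H^2(\Tlog{\Delta})$ is dual to
$\operatorname{Hom}(\Tlog{\Delta},\omega_{Y_t})$. On a general fibre
$G\cong\bbP^1$, the bundle $\Tlog{\Delta}|_G$ has the subbundle
$\Theta_G(-H)$ of degree $1$, with quotient $\calO_G(G)$ of degree $0$,
whereas $\omega_{Y_t}|_G$ has degree $-2$. So every homomorphism
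vanishes on the general fibre, and it is zero because $\omega_{Y_t}$ is
torsion free.
\end{proof}

\begin{lemma}\label{global}
Every smoothing of $(X_0,o)$ is induced from $(\calY,o)\to(T,0)$ by a
holomorphic arc $\gamma:(S,0)\to(T,0)$. For any such arc and small
$s\neq0$, the surface $Y_{\gamma(s)}$ is smooth, and the Milnor fibre
is the complement in it of an open regular neighbourhood of $D$.
\end{lemma}

\begin{proof}
Suppose given a deformation of $(Y_0,D)$ over an Artin ring, and a
lifting of its germ at $o$ to a small extension of the ring. Cover
$Y_0$ by small Stein open sets, only one of which contains $o$. On that
one take the given lifting. On the others the deformation is trivial,
so it lifts too. These liftings are isomorphic on the overlaps, and the
obstruction to gluing them is a class in $H^2(\Tlog{D})=0$. Since
$\calY\to T$ is formally versal for $(Y_0,D)$, it is therefore formally
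versal for $(X_0,o)$, and (b) gives $\gamma$.

Embed $X_0$ by invariant monomials. The orbits of the scaling
$(x,y)\mapsto(cx,cy)$, $c>0$, are transverse to all spheres about $o$,
so the part of $Y_0$ outside a Milnor ball is a regular neighbourhood
of $D$. Outside this ball the family of pairs $(Y_{\gamma(s)},D)$ is
differentiably trivial for small $s$, by Ehresmann's theorem. Inside it
lies the Milnor fibre.
\end{proof}

Given such an arc, we represent the smoothing by
$\close{X_s}=Y_{\gamma(s)}$ and $X_s=\close{X_s}\setminus D$. We shrink
$S$ whenever necessary.

\begin{lemma}\label{fibre}
Let $Y_t$ be smooth, let $\Phi$ be the fibre containing
$D_1,\ldots,D_\ell$, and let $E_1,\ldots,E_r$ be its other components.
The $E_j$ are disjoint smooth rational curves with $E_j^2<0$, and each
meets $D$ transversally in a single point, which lies on some $D_i$.

There is a birational morphism $\psi:Y_t\to\bbP^2$ which contracts
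exactly the curves $H,D_2,\ldots,D_\ell,E_1,\ldots,E_r$. It maps the
complement of $D\cup\Phi$ isomorphically onto the complement
$\bbC^*\times\bbC$ of two lines.
\end{lemma}

\begin{proof}
Every curve in $Y_t$ meets $D$, because $L$ is ample. Since
$H\cdot\Phi=1$, the curve $D_1$ has multiplicity one in $\Phi$ and no
$E_j$ meets $H$. So each $E_j$ meets the connected curve
$D_1\cup\dots\cup D_\ell$. As $\Phi$ is a tree, the first assertion
follows from (c).

In a fibre other than $F$ and $\Phi$ every component has to meet $H$,
so such a fibre is reduced and irreducible. By adjunction, the
canonical class has degree $-2$ on $\Phi$, degree $-1$ on its
$(-1)$--curves and degree $\geq0$ on its other components. Hence $\Phi$
contains a $(-1)$--curve other than $D_1$. Contract it, and repeat
until only $D_1$ is left. The section $H$ is not affected, so we arrive
at the Hirzebruch surface $\bbF_1$. Contracting $H$ gives $\bbP^2$, in
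which $F$ and $D_1$ are two lines.
\end{proof}

For $t=\gamma(s)$ this is our map $\psi_s$, and
$C_s=X_s\cap\bigcup E_j$. It is given by extensions of $z_1,z_2$.
Indeed, the fan of $Y_0$ refines that of $\bbP^2$, so $(1:z_1:z_2)$ is
a birational morphism on $Y_0$. Under this morphism, as under $\psi_s$,
a line pulls back to $F+H$. Thus $h^0(\calO(F+H))=3$ for all $s\in S$.
The basis $1,z_1,z_2$ therefore extends over $S$, and the extended
basis defines $\psi_s$.

Now plumb thin closed disk bundles over the components of $D\cup\Phi$
in $\close{X_s}$. Let $U$ be their union, and let $N\subset U$ be the
union of those over the components of $D$. Put
\[ V=\close{X_s\setminus N},\qquad B=\close{U\setminus N},\qquad
   A=\close{V\setminus B}=\close{X_s\setminus U}. \]

\begin{lemma}\label{handles}
$B$ is a regular neighbourhood of $C_s\cap V$ in $V$, and assertion
{\rm(1)} of the theorem holds.
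\end{lemma}

\begin{proof}
By Lemma~\ref{global} and (d), $V$ is diffeomorphic to the Milnor
fibre. Let $w_1,w_2$ be the coordinates of $\bbC^*\times\bbC$. Extended
by zero, $\min(|w_1|,|w_1|^{-1},|w_2|^{-1})$ is a rug function for
$D\cup\Phi$. Hence
\[ A\cong\{\eps\leq|w_1|\leq\eps^{-1},\ |w_2|\leq\eps^{-1}\}
   =R\times D^2. \]
The sphere $E_j$ meets $N$ in one disk, so $E_j\cap V$ is a disk. The
set $B$ is the disjoint union of the disk bundles $B_j$ over these
disks, and $B_j$ meets $A$ in its circle bundle. Thus $B_j$ is a
$2$--handle with cocore $E_j\cap V$.
\end{proof}

\section{Plumbing graph of the Boundary}
\label{sec_graph}

So far the arc $\gamma$ was arbitrary. We now choose it so that all
$E_j$ are $(-1)$--curves. If $Y_t$ is smooth, then $T$ is smooth at
$t$, by formal versality, (a) and Lemma~\ref{vanishing}. We replace $T$
by the reduced irreducible component containing $\gamma(S)$. This
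changes nothing near those of its points where $Y_t$ is smooth.

\begin{lemma}\label{generic}
There is a dense Zariski open set $T^\circ\subset T$ such that for
$t\in T^\circ$ the surface $Y_t$ is smooth and $E_j^2=-1$ for all $j$.
\end{lemma}

\begin{proof}
Let $\calH\to T$ be the relative Hilbert scheme of curves in the $Y_t$
of arithmetic genus $0$ and degree at most $\deg F$. It is of finite
type. By generic flatness there is a dense open set $T^\circ$ over
which $\calH$ is flat and $\calY$ is smooth.

Let $t\in T^\circ$ and $E=E_j$. Since $E$ lies in a fibre, it defines a
point of $\calH$. Since $H^0(\calO_E(E))=0$, the map $\calH\to T$ is
unramified at this point, hence \'etale. So $E$ extends over every
first order deformation of $(Y_t,D)$, as all of them occur in $T$. The
sequence
\[ 0\to\Tlog{(D+E)}\to\Tlog{D}\to\calO_E(E)\to0 \]
therefore gives a surjection $H^1(\Tlog{(D+E)})\to H^1(\Tlog{D})$.
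Hence $H^1(\calO_E(E))$ injects into $H^2(\Tlog{(D+E)})$, which is zero
by Lemma~\ref{vanishing}. This means $E^2\geq-1$, so $E^2=-1$.
\end{proof}

For the diffeomorphism type of $V$ it would be enough to pass from
$\gamma(s)$ to a nearby point of $T^\circ$. The next lemma shows that
this can be done without changing the smoothing.

\begin{lemma}\label{arc}
The arc in Lemma~\ref{global} can be chosen with $\gamma(s)\in T^\circ$
for all $s\neq0$.
\end{lemma}

\begin{proof}
Start with any $\gamma$, defined near the closure of $S$, and fix
$s_0\in S\setminus\{0\}$. On the affine variety $T$ choose vector
fields $\xi_1,\ldots,\xi_d$ which span the tangent space at
$\gamma(s_0)$, and a regular function $h$ which vanishes wherever $Y_t$
is singular but not at $\gamma(s_0)$. Let $\calW\subset\calY$ be an
affine neighbourhood of $o$. Over $\{h\neq0\}$ the map $\calW\to T$ is
a smooth morphism of affine varieties, so the $\xi_i$ lift there. After
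multiplying the $\xi_i$ and their lifts by a high power of $h$, the
lifts are regular on $\calW$, and all these fields vanish where $h=0$.

For small $\tau\in\bbC^d$ let
$g_\tau=\exp(\tau_1\xi_1)\circ\dots\circ\exp(\tau_d\xi_d)$. This map is
defined near $\gamma(S)$ and fixes $0$. The flows of the lifts cover it
by an automorphism of the germ $(\calY,o)$ which is the identity on the
central fibre. So $g_\tau\circ\gamma$ and $\gamma$ induce isomorphic
smoothings of $(X_0,o)$.

The points $g_\tau(\gamma(s_0))$ fill a neighbourhood of $\gamma(s_0)$,
so one of them lies in $T^\circ$. For this $\tau$, the $s$ with
$g_\tau(\gamma(s))\notin T^\circ$ form a proper analytic subset of $S$.
After shrinking $S$ it consists of $0$ alone.
\end{proof}

Fix such an arc and $s\neq0$. Our conventions for plumbing graphs are
those of \cite{Balke,Neumann}. The manifold $M$ is oriented as part of
$\partial V$, or equivalently of $\partial A$. An arrow stands for a
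boundary torus, framed by a fibre and a section of the circle bundle.
The weights are the Euler numbers in the closed manifold obtained by
filling in solid tori whose meridians are these sections.

Contract the curves $E_j$ to points $p_j$, and call the resulting
surface $Y'$. The chain $D$ becomes a chain $D'$ with
self-intersections $0,-1,-k_1,\ldots,-k_\ell$, where $a_i-k_i$ is the
number of $E_j$ meeting $D_i$. In particular $r=\sum(a_i-k_i)$. The
fibre $\Phi$ becomes $\sum m_iD_i'$ with all $m_i>0$. Intersecting it
with $D_i'$ gives
\[ k_im_i=m_{i-1}+m_{i+1},\qquad\text{where } m_0=m_{\ell+1}=0. \]
So all $k_i$ are positive if $\ell>1$, and descending induction yields
$[k_i,\ldots,k_\ell]=m_{i-1}/m_i$. Hence $k_1,\ldots,k_\ell$ is a chain
representing zero.

Near each $p_j$ take coordinates $(u,v)$ centred at $p_j$ with
$D'=\{v=0\}$. Let $U'$ be a plumbing neighbourhood of $D'$ which is
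given there by $|v|\leq\eps$, with bundle projection $u$. The preimage
of $U'$ in $\close{X_s}$ is a plumbing of the kind used in
Lemma~\ref{handles}: the disk bundle over $E_j$ is the blown-up bidisk
$|u|,|v|\leq\eps$, and the disk bundle over $D$ is given near $E_j$ by
$|v/u|\leq1$, $|v|\leq\eps$. We take this preimage as $U$. Then $A$ is
the closure of $Y'\setminus U'$, and
\[ B_j=\{|u/v|\leq1,\ |v|\leq\eps\},\qquad
   A\cap B_j=\{|u|\leq\eps,\ |v|=\eps\}. \]

Thus $\partial A$ is $\partial U'$ with the opposite orientation, and
its plumbing graph is the chain with weights $0,1,k_1,\ldots,k_\ell$.
The manifold $M$ arises from $\partial A$ by removing the interiors of
the solid tori $A\cap B_j$, each of which is the union of the fibres
over a small disk about $p_j$. We frame the boundary of $M$ by their
meridians. So $M$ is a Waldhausen manifold, and its graph is the same
chain with $a_i-k_i$ arrows at the vertex of $D_i'$.

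It remains to delete the first two vertices. The piece of $M$ over $F$
is a solid torus, and since $F^2=0$ its meridian is the fibre over $H$.
The piece over $H$ is a collar $S^1\times S^1\times[0,1]$. Their union
is a solid torus whose meridian is glued to the local section over
$D_1'$ around the point $H\cap D_1'$. It therefore just fills in the
circle bundle over $D_1'$ at this point, and leaves $k_1$ unchanged.

Together with Lemma~\ref{handles}, this proves the theorem of the
introduction in the following form.

\begin{theorem}
Every smoothing of $(X_0,o)$ is induced by an arc $\gamma$ with
$\gamma(S\setminus\{0\})\subset T^\circ$. For
$\close{X_s}=Y_{\gamma(s)}$, $s\neq0$, and the birational morphism
$\psi_s$ of Lemma~\ref{fibre}, assertions {\rm(1)} and {\rm(2)} hold.
\end{theorem}

\begin{cor}\label{homotopy}
Up to homotopy, $V$ is a circle with $r$ two-dimensional cells
attached. Its second Betti number is $r-1$, and $\pi_1(V)$ is cyclic of
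order $\gcd\{m_i\mid k_i<a_i\}$.
\end{cor}

\begin{proof}
The map $w_1:A\to\bbC^*$ is a homotopy equivalence, and $w_1$ vanishes
to order $m_i$ along $D_i'$. So a handle at the $i$-th vertex is
attached with degree $m_i>0$. There is at least one handle, because
$[a_1,\ldots,a_\ell]\neq0$.
\end{proof}

We end with two remarks on the choice of the representative.

\begin{remark}
The theorem cannot hold for every representative whose fibres can be
compactified. Deleting the hypersurface $sz_1=1$ from $X$ changes
neither $X_0$ nor the germ of the smoothing. But the new fibres have
infinite fundamental group, in contrast with Corollary~\ref{homotopy}.
\end{remark}

\begin{remark}
Lemma~\ref{arc} cannot be omitted. For $(n,q)=(3,1)$ we have
$a_1=a_2=2$, and the smoothing
\[ z_1z_3=z_2^2,\qquad z_1z_4=z_2(z_3+s),\qquad z_2z_4=z_3(z_3+s) \]
has the form assumed in \cite{Balke}. For $s\neq0$ the fibre is covered
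by two affine planes, with coordinates $(z_1,z_2/z_1)$ and
$(z_1/z_2,z_4)$. So $\close{X_s}$ arises from $\bbF_1$ by blowing up
the point $z_1=z_2=0$, which gives $E_1$, then $E_1\cap D_1$, which
gives $D_2$, and then the point $z_3=-s$ of $D_2$, which gives $E_2$.
Here $E_1^2=-2$, contrary to \cite[Lemma~5]{Balke}, and both $E_j$ meet
$D_2$. For this representative and this map, $M$ is Seifert fibred over
an annulus with one exceptional fibre of order $2$. The only possible
chain $(1,1)$ gives $S^1\times S^1\times[0,1]$ instead.
\end{remark}

\end{document}
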